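\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Q}{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Local bendings of analytic submanifolds]{Local Bendings of Arbitrary Analytic Submanifolds in and above the Janet Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a real analytic submanifold of dimension $n\geqslant2$ in $\RR^N$, $N\geqslant n(n+1)/2$, can be bent near each point of an open dense subset. No condition is imposed on its second fundamental form. The proof builds a formal bending and then applies a general realization theorem: formal deformations of solutions of polynomial systems of PDEs with analytic coefficients give true deformations near suitable points. As an application, we bend every analytic immersion locally into free ones when $N\geqslant n(n+3)/2$.
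\end{abstract}

\maketitle

\section{Introduction}

A bending of an immersion $f$ of an $n$-dimensional manifold $\Mm$ into $\RR^N$ is a continuous family of immersions $f_t$, with $f_0=f$, which all induce the same metric $g$. It is nontrivial if the $f_t$ are not all congruent to $f$. In coordinates, put
\[
Q(u,v)_{ij}=\langle\partial_iu,\partial_jv\rangle+\langle\partial_ju,\partial_iv\rangle .
\]
A bending is then a path of solutions of
\begin{equation}\label{iso}
F(y):=\tfrac12Q(y,y)-g=0 .
\end{equation}
This system has $N$ unknowns and $s=n(n+1)/2$ equations. The Janet dimension $s$ is therefore the expected border between rigidity and flexibility. This expectation runs through the work of Gromov and Rokhlin \cite{GR} and of Gromov \cite{PDR,Gromov}. We study its flexible side, in the following form.

\begin{Q}\label{question}
Let $f:\Mm\to\RR^N$ be a real analytic immersion, with $n\geqslant2$ and $N\geqslant s$. Must some open subset of $\Mm$ have a nontrivial bending in the same space $\RR^N$?
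\end{Q}

The classical case is that of a nondegenerate immersion. This means that the second fundamental form is injective on $S^2H$ for some tangent hyperplane $H$. The method of Janet and Cartan \cite{Janet,Cartan} then turns (\ref{iso}) into a Cauchy problem, and bendings come from varying the Cauchy data; see \cite{GR,EDS}. A second case is that of free immersions, whose derivatives of orders one and two are linearly independent. More generally, Gromov's theory \cite{PDR} applies to infinitesimally invertible immersions. For lower codimensions, where rigidity prevails, see \cite{BBG,DJ}.

These hypotheses can fail at every point, however large $N$ is. For instance, a complex submanifold of complex dimension at least two is nowhere nondegenerate, because every real tangent hyperplane contains a complex line. In existence theorems, including the recent smooth ones \cite{Long,YW}, one is allowed to choose a good second fundamental form. In Question \ref{question} it is imposed, and to our knowledge the question was open for degenerate immersions. We answer it in all dimensions.

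\begin{Thm}\label{main}
Let $f:\Mm\to\RR^N$ be a real analytic immersion, with $n\geqslant 2$ and $N\geqslant n(n+1)/2$. Each point of an open dense subset of $\Mm$ has a connected neighborhood $U$ carrying a bending $f_t:U\to\RR^N$, $0\leqslant t\leqslant t_0$, such that no $f_t$ with $t>0$ is congruent to $f|_U$. The maps $f_t$ are real analytic. They extend holomorphically to a fixed complex neighborhood of $U$, on which they depend continuously on $t$.
\end{Thm}

Some points have to be excluded: Efimov \cite{Efimov} found analytic surfaces in $\RR^3$ with a flat point no neighborhood of which can be bent through analytic surfaces. We do not claim that $f_t$ is analytic in $t$, and we prove nothing about $N<s$.

There are two difficulties. First, infinitesimal bendings of a degenerate immersion may be obstructed at second order. Lemma \ref{key} provides one at which the obstruction vanishes and has surjective differential. This gives a bending as a formal series in $x$ and $t$. Second, the order of the linearized system may jump when $t$ leaves $0$, as it does for $t\partial_1^2y=\partial_2y$. The series may then diverge, and the Cauchy--Kovalevskaya theorem gives no bounds uniform in $t$. This is dealt with by the next result, which requires no rank condition. We write $\RR\{x\}$ for the ring of convergent real power series in $x=(x_1,\dots,x_n)$.

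\begin{Thm}\label{real}
Let $F(y)=0$ be a finite system of differential polynomial equations in $y=(y_1,\dots,y_N)$, with coefficients in $\RR\{x\}$. Let $\hat y=\sum t^ku_k\in\RR[[x,t]]^N$ be a solution. Fix $k_0\in\NN$ and a finite set $\mathcal P$ of differential polynomials in $u_0,\dots,u_{k_0}$ with coefficients in $\RR\{x\}$.

Then there are a polydisc centered at a real point arbitrarily close to $0$, and holomorphic maps $\tilde u_0,\dots,\tilde u_{k_0}$ and $y_t$, $0\leqslant t\leqslant t_0$, on it, real at real points, such that:
\begin{itemize}
\item $F(y_t)=0$, and $y_t$ is continuous in $t$ for the uniform norm;
\item $y_t=\sum_{k\leqslant k_0}t^k\tilde u_k+O(t^{k_0+1})$ uniformly;
\item an element of $\mathcal P$ vanishes identically at $(\tilde u_k)$ if it vanishes at $(u_k)$, and has no zero otherwise.
\end{itemize}
\end{Thm}

The strategy for Theorem \ref{real} is to correct the Taylor coefficients in $x$ by ranges of degrees. In degree about $t^{-a}$, a derivative has size $t^{-a}$, so the dominant terms of the linearized equations depend on $a$. We show that only finitely many patterns occur. Solving the equations in one range leaves an exponentially small error, which pays for the exponential loss in the next range.

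Several ideas are borrowed. The use of a flat second fundamental form at which the Gauss equation is a submersion comes from the proof of the Cartan--Janet theorem \cite[Ch.~III]{EDS}. Truncation followed by an exponentially small correction is classical for singularly perturbed ordinary differential equations \cite{CRSS}. Lemma \ref{zones} adapts the finiteness of Gr\"obner fans for differential operators \cite{ACG} and Gr\"obner bases over valued fields \cite{CM}.

Section 2 collects the algebra that we need. Both theorems are proved in Section 3, and Section 4 contains the application to free immersions.

\section{Generalities}

Here $\kk$ is a field of characteristic zero with commuting derivations $\partial_1,\dots,\partial_n$.

\subsection{Prime differential ideals}
Our references are \cite{Ritt,Kolchin}. Let $\pp$ be a prime differential ideal in the ring of differential polynomials in $y_1,\dots,y_N$ over $\kk$. It has a finite, coherent characteristic set $C=(C_i)$. The product $H_C$ of the initials and separants of $C$ is not in $\pp$. Every element of $\pp$, multiplied by a suitable power of $H_C$, lies in the differential ideal $[C]$.

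Let $R$ be the localization at $\pp$, with maximal ideal $\mm$ and residue field $E$. For $A\in\mm$, define its linearization
\[
\ell(A)=\sum_{j,\alpha}\Big(\frac{\partial A}{\partial(\partial^\alpha y_j)}\bmod\mm\Big)\,\partial^\alpha e_j\in E[\partial]^N,
\]
where $E[\partial]$ is the ring of linear differential operators over $E$.

\begin{Prop}\label{lin}
The ideal $\mm$ is generated by the derivatives $\partial^\alpha C_i$. The image of $\ell$ is a left $E[\partial]$-module, and its kernel is $\mm^2$.
\end{Prop}

\begin{proof}
The first claim holds because $H_C$ is a unit of $R$. The second follows from $\ell(cA)=(c\bmod \mm)\,\ell(A)$ and $\ell(\partial_iA)=\partial_i\circ\ell(A)$. For the third, note that any given $A$ involves finitely many variables. For a localization of a polynomial ring at a prime, the conormal map from $\mm/\mm^2$ to the differentials is injective in characteristic zero.
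\end{proof}

We also need a real form of Ritt's existence theorem \cite[Ch.~VIII--IX]{Ritt}.

\begin{Prop}\label{ritt}
Let $A_1,\dots,A_p,B$ be differential polynomials with coefficients in $\RR\{x\}$. Suppose that a tuple $u$ of real formal power series satisfies $A_i(u)=0$ and $B(u)\neq0$. Then there are a real point $x_*$ arbitrarily close to $0$ and a real analytic germ $\tilde u$ at $x_*$ with $A_i(\tilde u)=0$ and $B(\tilde u)(x_*)\neq0$.
\end{Prop}

\begin{proof}
Let $\kk$ be the fraction field of $\RR\{x\}$ and $\pp$ the ideal of $u$. Take $C$ for an orderly Riquier ranking, with coefficients in $\RR\{x\}$. Let $B'$ be the remainder of $B$, so that $H_C^kB-B'\in[C]$ for some $k$, and $B'(u)\ne0$. Finitely many identities express this relation, the relations $H_C^{k_i}A_i\in[C]$, and the coherence of $C$. Let $d\in\RR\{x\}\setminus\{0\}$ clear their denominators.

Regard the derivatives occurring in $C$ and $B'$ as independent unknowns. The equations $C=0$ have a real formal solution with $dH_CB'\neq0$. By Artin's approximation theorem \cite{Artin}, they have a convergent one with the same property. Evaluate it at a real point $x_*$ near $0$ where $d$, $H_C$ and $B'$ do not vanish. Near the resulting real jet, $C=0$ can be solved for its leaders, and the solved system is passive by coherence. Riquier's theorem gives a real analytic solution with this jet. The identities above show that it has the required properties.
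\end{proof}

\subsection{Modules of differential operators}
The ring $D=\kk[\partial]$ is a left and right Noetherian domain. We use three standard facts; for the first two see \cite{Bjork}.
\begin{enumerate}
\item[(a)] Ranks are defined over the skew field of fractions of $D$. A left or right submodule of $D^p$ has the same rank as the $\kk[\xi]$-module of its principal symbols. Indeed, both ranks are read off from the growth of the dimension of the part of order at most $k$.
\item[(b)] A nonzero $D$-module $V$ of finite dimension over $\kk$ has $\mathrm{Ext}^n_D(V,D)\neq0$, as its Spencer resolution shows. Thus $V$ has no free resolution of length less than $n$.
\item[(c)] A family of monomial ideals of a polynomial ring, none of which contains another, is finite \cite{Maclagan}. The same holds for monomial submodules of a free module of finite rank: regard the basis vectors as new variables.
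\end{enumerate}

\section{Construction of Local Bendings}

In coordinates centered at a point of $\Mm$, put $\Aa=\RR[[x]]$. We identify symmetric tensors with $s$-tuples, and set
\[
L=Q(f,\cdot):\Aa^N\longrightarrow\Aa^s,\qquad \Kk=\ker L .
\]
The elements of $\Kk$ are the formal infinitesimal bendings. The hypothesis $N\geqslant s$ enters only through the following lemma, which is proved in Section \ref{keyproof}.

\begin{Lem}\label{key}
Let $n\geqslant2$ and $N\geqslant s$. Every nonempty open subset of $\Mm$ contains a point at which some $u_1\in\Kk$ has these properties:
\begin{enumerate}
\item[(i)] $Q(u_1,u_1)\in L(\Aa^N)$;
\item[(ii)] $Q(u_1,\Kk)+L(\Aa^N)=\Aa^s$;
\item[(iii)] $u_1$ is not of the form $Tf+c$, with $T$ a constant matrix and $c\in\RR^N$.
\end{enumerate}
\end{Lem}

\begin{proof}[Proof of Theorem \ref{main}]
Take a point and $u_1$ as in the lemma. For $j\geqslant2$ and $w\in\Aa[[t]]^N$, we claim that
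\begin{equation}\label{lift}
\begin{gathered}
\text{if } w=f+tu_1+O(t^2)\text{ and }F(w)=O(t^{j+1}),\\
\text{then (\ref{iso}) has a formal solution } w+O(t^j).
\end{gathered}
\end{equation}
Indeed, for $z\in\Kk$ and $z'\in\Aa^N$,
\[
F(w+t^jz+t^{j+1}z')=F(w)+t^{j+1}\big(Q(u_1,z)+Lz'\big)+O(t^{j+2}).
\]
By (ii) we can cancel the coefficient of $t^{j+1}$, and (\ref{lift}) follows by induction.

By (i), there is $u$ with $Lu=-\frac12Q(u_1,u_1)$. Applying (\ref{lift}) to $f+tu_1+t^2u$ gives a formal solution $\hat f=f+tu_1+O(t^2)$.

Let $g_1,\dots,g_p$ be a basis of the real span of $1$ and the components of $f$. By (iii), some component $u_1^j$ is outside this span. Hence, for suitable multi-indices $\alpha_0,\dots,\alpha_p$, the determinant
\[
\Delta(\varphi)=\det\big(\partial^{\alpha_i}g_1,\dots,\partial^{\alpha_i}g_p,\partial^{\alpha_i}\varphi\big)_{0\leqslant i\leqslant p}
\]
satisfies $\Delta(u_1^j)\neq0$. Apply Theorem \ref{real} with $k_0=1$, taking for $\mathcal P$ the components of $u_0-f$ and $\Delta(u_1^j)$. We obtain solutions $f_t=f+t\tilde u_1+O(t^2)$ of (\ref{iso}). At the center of the polydisc,
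\[
\Delta(f_t^j)=t\,\Delta(\tilde u_1^j)+O(t^2)\neq0
\]
for small $t>0$. So $f_t$ is not congruent to $f$. By analyticity, it is not congruent to $f$ on any smaller open set either. The points having a neighborhood as in the theorem thus form an open set, and this set meets every nonempty open set.
\end{proof}

\subsection{Proof of Theorem \ref{real}}
We work with all the equations that $\hat y$ satisfies. Let $\kk$ be the fraction field of $\RR\{x\}[t]$, with $\partial_it=0$, and let $\pp$ be the ideal of $\hat y$. We keep the notation $C,R,\mm,E,\ell$ of Section 2, with the coefficients of $C$ in $\RR\{x\}[t]$, and put $I=\ell(\mm)$. The field $E$ lies in the fraction field of $\RR[[x,t]]$. The order in $t$ is an integer valuation $v$ on $E$, and $v(\partial_ic)\geqslant v(c)$. For a unit of $R$, $v$ denotes the valuation of its residue.

\subsubsection{Zones}
For irrational $a>0$, compare terms $c\,\partial^\alpha e_j$, with $c\in E\setminus\{0\}$, by the lexicographic order of
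\[
\big(a|\alpha|-v(c),\ \alpha_1,\dots,\alpha_n,\ j\big).
\]
A tie in the first entry forces equal orders and equal valuations. A term is \emph{smaller than another on an interval} if it is smaller for every irrational $a$ in that interval. From now on, $\alpha_i$ denotes a multi-index.

\begin{Lem}\label{zones}
There are numbers $0=a_0<a_1<\dots<a_J<a_{J+1}=\infty$, with $J\geqslant1$, such that the following holds on each \emph{zone} $Z=(a_\nu,a_{\nu+1})$. The module $I$ has finitely many generators
\[
G_i=\partial^{\alpha_i}e_{j_i}+(\text{terms in other monomials, smaller on }Z).
\]
Moreover, if $j_i=j_{i'}$ and $\gamma$ is the componentwise maximum of $\alpha_i$ and $\alpha_{i'}$, there is a finite expansion
\begin{equation}\label{spair}
\partial^{\gamma-\alpha_i}G_i-\partial^{\gamma-\alpha_{i'}}G_{i'}=\sum_{k,\beta}c_{k\beta}\,\partial^\beta G_k
\end{equation}
in which every term $c_{k\beta}\,\partial^{\beta+\alpha_k}e_{j_k}$ is smaller than $\partial^\gamma e_{j_i}$ on $Z$.
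\end{Lem}

\begin{proof}
Let $I_k$ be the part of $I$ of order at most $k$, and fix an irrational $a>0$. In a sum of elements with distinct leading monomials, the largest leading term cannot cancel. Such elements are therefore independent over $E$. Conversely, imposing that the coefficient of one leading monomial vanish lowers the dimension of a subspace by one. By induction, $I_k$ has exactly $\dim_EI_k$ leading monomials. Put
\[
\Sigma_a=\{(k-|\alpha|,\alpha,j):\ \partial^\alpha e_j\text{ is a leading monomial of }I_k,\ k\geqslant0\}.
\]
This set is stable under addition of $\NN^{n+1}$, because $I_k\subset I_{k+1}$, $a>0$ and $v(\partial_ic)\geqslant v(c)$. Its number of elements of degree $k$ does not depend on $a$. By fact (c), only finitely many sets $\Sigma_a$ occur.

Fix one of them, $\Sigma$. The projection of $I_k$ onto the span of its leading monomials is bijective. So each leading monomial of $I_k$ lifts to a unique element of $I_k$ that contains no other leading monomial. This element depends only on $\Sigma$, and it has the prescribed leading monomial whenever $\Sigma_a=\Sigma$. Let the $G_i$ be the lifts of the finitely many minimal elements of $\Sigma$.

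For each leading monomial of $I_k$, choose one $\partial^\beta G_i\in I_k$ having it as leading monomial. These elements form a basis of $I_k$, so the $G_i$ generate $I$. Expand the left side of (\ref{spair}) in such a basis. All its terms are smaller than $\partial^\gamma e_{j_i}$. Since the largest leading term cannot cancel, so are the leading terms of all summands, for every $a$ with $\Sigma_a=\Sigma$.

For each $\Sigma$, the finitely many required comparisons hold at the irrational points of an open interval. These intervals cover the positive irrationals. Their endpoints, together with the number $1$, define the zones.
\end{proof}

\subsubsection{An approximate solution}
For each zone, choose $A_i\in\mm$ with $\ell(A_i)=G_i$, and lift the $c_{k\beta}$ to $R$. Proposition \ref{lin} gives
\begin{align}
\partial^{\gamma-\alpha_i}A_i-\partial^{\gamma-\alpha_{i'}}A_{i'}&\equiv\sum c_{k\beta}\,\partial^\beta A_k \pmod{\mm^2},\label{syz}\\
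C_i&\equiv\sum c'_{ik\beta}\,\partial^\beta A_k \pmod{\mm^2},\label{back}
\end{align}
with $c'_{ik\beta}\in R$. Write the remainders as quadratic forms over $R$ in the derivatives of $C$. Write the following elements of $\mm$ as linear forms over $R$ in these derivatives:
\begin{itemize}
\item the components of $F$, the $A_k$, and the $\partial^\beta A_k$ occurring in (\ref{syz}) and (\ref{back});
\item the differences $\partial A_i/\partial(\partial^{\alpha_i}y_{j_i})-1$;
\item those partial derivatives $\partial A_i/\partial(\partial^\beta y_j)$ which lie in $\mm$.
\end{itemize}
The remaining partial derivatives of $A_i$ lift the coefficients of the smaller terms of $G_i$. These derivatives and all the formulas above, for all zones, involve finitely many elements of $R$, which we call \emph{listed}. Write each as a quotient of differential polynomials over $\RR\{x\}[t]$, with denominator outside $\pp$. Let $m$ bound their orders and the lengths of all the multi-indices involved. Let $b_0\geqslant1$ exceed the valuations of all the numerators and denominators outside $\pp$.

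Let $M\geqslant\max(b_0,k_0)$ be an integer, to be fixed below. Proposition \ref{ritt}, applied to $(u_0,\dots,u_M)$, gives analytic germs $\tilde u_k$ at a point $x_*$ with the following properties. The conditions on $\mathcal P$ hold. The map $w^0=\sum_{k\leqslant M}t^k\tilde u_k$ satisfies
\begin{equation}\label{start}
C(w^0)=O(t^{M+1}),\qquad B(w^0)=t^{v(B)}\big(B^0(x)+O(t)\big),\quad B^0(x_*)\neq0,
\end{equation}
for each of the numerators and denominators $B\notin\pp$. Indeed, these are finitely many differential equations and inequations satisfied by $u_0,\dots,u_M$. We translate $x_*$ to $0$.

For a series $h$, write $h_\alpha=\partial^\alpha h(0)$. Given $\varrho\in(0,1]^n$ and $r>0$, put
\[
|h|_r=\sum_\alpha|h_\alpha|\,\frac{r^{|\alpha|}\varrho^\alpha}{|\alpha|!},
\]
and take the maximum over components for tuples. This is a Banach algebra norm, because $\binom{\alpha+\beta}{\alpha}\leqslant\binom{|\alpha|+|\beta|}{|\alpha|}$. It dominates the uniform norm on the polydisc of radii $r\varrho_i/n$. We have the Cauchy estimate $|\partial_ih|_{(1-\delta)r}\leqslant (r\varrho_i\delta)^{-1}|h|_r$.

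Call $w$ \emph{admissible} if $|\partial^\alpha(w-w^0)|_r\leqslant t^{b_0}$ for $|\alpha|\leqslant m$. Let $r$ and $t$ be small and $w$ admissible. By (\ref{start}), all denominators are invertible at $w$, and every listed unit $c$ satisfies
\begin{equation}\label{unit}
|c(w)|_r\leqslant c_0\,t^{v(c)},
\end{equation}
with $c_0$ independent of $r$, $\varrho$, $t$ and $w$. The listed elements, and their first two partial derivatives in the jet variables, are bounded at $w$ by a constant times a power of $1/t$. The exponent does not depend on $M$.

Let $\eta^{-1}$ be four times a positive upper bound for the total number of terms in the $G_i$ and in the sums (\ref{spair}). We choose $\varrho$ and positive weights $\omega_1,\dots,\omega_N$, and then $H\geqslant1$, so that the following holds for small $t$. Suppose that Lemma \ref{zones} declares $c\,\partial^\beta e_{j'}$ smaller than $\partial^\gamma e_j$ on $Z=(a_-,a_+)$. Then
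\begin{equation}\label{dom}
c_0t^{v(c)}\,\frac{\omega_{j'}}{\omega_j}\,\varrho^{\gamma-\beta}\lambda^{|\beta|-|\gamma|}\leqslant\eta
\qquad\text{for } Ht^{-a_-}\leqslant\lambda\leqslant H^{-1}t^{-a_+}.
\end{equation}
Here and below, upper bounds involving $a_+=\infty$ are void.

To justify this, suppose first that $|\beta|=|\gamma|$. If $v(c)>0$, take $t$ small. If $v(c)=0$, then $(\beta,j')$ precedes $(\gamma,j)$ lexicographically, and finitely many such comparisons can be realized by $\varrho$ and $\omega$ with any prescribed margin. If $|\beta|<|\gamma|$, then $v(c)+a_-(|\gamma|-|\beta|)\geqslant0$. If $|\beta|>|\gamma|$, then $a_+<\infty$ and $v(c)\geqslant a_+(|\beta|-|\gamma|)$. In these last two cases a large $H$ suffices.

Finally, fix $r_0\leqslant1/H$ so small that the estimates above hold for $r\leqslant r_0$.

\subsubsection{Correction within a zone}

\begin{Lem}\label{step}
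There is an exponent $b\geqslant1$, independent of $M$, with the following property. Fix $r_*\in(0,r_0]$, and let $t>0$ be small in terms of $M$ and $r_*$. Let $(a_-,a_+)$ be a zone, $r_*\leqslant r\leqslant r_0$ and $0<\delta\leqslant1/4$. Let $\kappa$ and $K$ be real numbers with
\[
\max(1,Hrt^{-a_-})\leqslant\kappa\leqslant K,\qquad \delta K\geqslant1,\qquad K+m+1\leqslant \frac{rt^{-a_+}}{2H}.
\]
Put $\Theta=e^\kappa K/t$ and $r'=(1-2\delta)r$. Suppose that $w$ is real and
\[
|\partial^\alpha(w-w^0)|_r\leqslant\tfrac12t^{b_0}\quad(|\alpha|\leqslant m),\qquad \eps:=|C(w)|_r\leqslant\Theta^{-3b}.
\]
Then there is a real polynomial map $z$, depending continuously on $t$, $w$, $\kappa$ and $K$, such that
\[
|\partial^\alpha z|_{r'}\leqslant\eps^{2/3}\quad(|\alpha|\leqslant m),\qquad |C(w+z)|_{r'}\leqslant e^{-\delta K}.
\]
\end{Lem}

\begin{proof}
Write $X\lesssim Y$ if $X\leqslant\Theta^{b'}Y$ with an exponent $b'$ that depends only on the listed elements. This absorbs fixed powers of $1/t$, $K$, $1/\delta$ and $e^\kappa$. Since $t$ is small, it also absorbs constants depending on $M$ and $r_*$. We take $b$ larger, by at least one, than all the exponents occurring below.

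Let $r''=(1-\delta)r$. For $\rho\in\{r',r''\}$, define
\[
W_k=\prod_{l=1}^k\max(l,\kappa),\qquad p(\alpha,j)=\frac{\rho^{|\alpha|}\varrho^\alpha}{\omega_jW_{|\alpha|}},\qquad
[h]_{\gamma,j}=\sum_{|\mu|\leqslant K+1}|h_\mu|\,p(\mu+\gamma,j).
\]
We have $k!\leqslant W_k\leqslant e^\kappa k!$ and $W_{k+l}/W_k\geqslant(k+l)!/k!$. The latter inequality and the Leibniz rule give $[h'h]_{\gamma,j}\leqslant|h'|_\rho\,[h]_{\gamma,j}$. For $l\leqslant K+m+1$, the factor $\max(l,\kappa)/\rho$ lies in the range of $\lambda$ in (\ref{dom}). Hence, for each comparison in (\ref{dom}) and each admissible $u$,
\begin{equation}\label{small}
[c(u)h]_{\gamma,j}\leqslant\eta\,[h]_{\beta,j'} .
\end{equation}

\emph{First step: one equation for each leading derivative.} Take $\rho=r''$. Call $(\alpha,j)$ principal if $j=j_i$ and $\alpha\geqslant\alpha_i$ for some $i$, and select one such $i=i(\alpha,j)$. Consider the polynomial maps $z$ whose only nonzero coefficients $z_{j,\alpha}=\partial^\alpha z_j(0)$ are principal and have $|\alpha|\leqslant K+1$. Give them the norm $\|z\|=\sum|z_{j,\alpha}|\,p(\alpha,j)$. Then $|\partial^\alpha z|_{r''}\lesssim\|z\|$ for $|\alpha|\leqslant m$, so $w+z$ is admissible on the ball $\|z\|\leqslant\Theta^{-b}$. Write
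\[
A_i(w+z)=A_i(w)+\partial^{\alpha_i}z_{j_i}+N_i(z).
\]
Let $\chi$ be the continuous function equal to $1$ up to $K$, to $0$ from $K+1$ on, and affine in between. Define a map $\Phi$ by
\[
\Phi(z)_{j,\alpha}=-\chi(|\alpha|)\,\big(A_i(w)+N_i(z)\big)_{\alpha-\alpha_i},\qquad i=i(\alpha,j).
\]

By the Cauchy estimate, the elements of $\mm$ that we expressed through derivatives of $C$ have norm $\lesssim\eps$ at $w$. In particular $\|\Phi(0)\|\lesssim\eps$. The map $N_i$ is a sum of three kinds of terms. The linear terms that correspond to smaller terms of $G_i$ are controlled by (\ref{small}):
\[
[c(w)\partial^\beta z_{j'}]_{\alpha_i,j_i}\leqslant\eta\,[\partial^\beta z_{j'}]_{\beta,j'}\leqslant\eta\|z\|.
\]
Together they contribute at most $1/4$ to the Lipschitz constant of $\Phi$. The other linear terms have coefficients in $\mm$ and contribute $\lesssim\eps$. The Taylor remainder contributes $\lesssim\Theta^{-b}$.

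Thus $\Phi$ maps the ball into itself and has Lipschitz constant at most $1/2$. Its fixed point satisfies $\|z\|\lesssim\eps$, so $|\partial^\alpha z|_{r''}\leqslant\Theta^b\eps\leqslant\eps^{2/3}$. It lies in the interior of the ball and depends continuously on the data. With $u=w+z$, it satisfies
\begin{equation}\label{selected}
A_i(u)_{\alpha-\alpha_i}=0\qquad\text{for } i=i(\alpha,j),\quad|\alpha|\leqslant K .
\end{equation}
Also, each listed $\partial^\beta A_k$ and $\partial^\beta C_k$ has norm $\lesssim\eps$ at $u$, for the radius $r''$.

\emph{Second step: the other equations.} Now take $\rho=r'$, and put
\[
\tau=e^{-\delta K}\eps,\qquad \eps'=|C(u)|_{r'},\qquad
Y=\sum_i\ \sum_{|\mu+\alpha_i|\leqslant K}|A_i(u)_\mu|\,p(\mu+\alpha_i,j_i).
\]
Since $r'/r''\leqslant e^{-\delta}$, the part of degree at least $K-2m$ of each listed $\partial^\beta A_k(u)$ or $\partial^\beta C_k(u)$ has $|\cdot|_{r'}$-norm $\lesssim\tau$. In lower degrees, differentiation costs only powers of $K$. Therefore
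\begin{equation}\label{lowhigh}
|\partial^\beta A_k(u)|_{r'}\lesssim Y+\tau,\qquad|\partial^\beta C_k(u)|_{r'}\lesssim\eps'+\tau .
\end{equation}
In a quadratic remainder of (\ref{syz}) or (\ref{back}), bound one factor by (\ref{lowhigh}) and the other by the last estimate of the first step. The remainder then has norm $\lesssim\eps\eps'+\tau$ at $u$.

Consider a coefficient $A_i(u)_\mu$ occurring in $Y$. Put $\alpha=\mu+\alpha_i$ and $i'=i(\alpha,j_i)$, and let $\gamma\leqslant\alpha$ be the componentwise maximum of $\alpha_i$ and $\alpha_{i'}$. By (\ref{selected}), $A_i(u)_\mu$ equals the coefficient of index $\alpha-\gamma$ of the left side of (\ref{syz}) at $u$. Hence $Y$ is at most the sum, over all ordered pairs $(i,i')$, of the seminorms $[\,\cdot\,]_{\gamma,j_i}$ of the right sides, remainders included. By (\ref{small}),
\[
[c_{k\beta}(u)\,\partial^\beta A_k(u)]_{\gamma,j_i}\leqslant\eta\,[\partial^\beta A_k(u)]_{\beta+\alpha_k,j_k}.
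\]
The last seminorm is at most $Y$ plus a contribution of degrees above $K-m$, which is $\lesssim\tau$. The choice of $\eta$ lets us absorb the multiples of $Y$. We get $Y\lesssim\eps\eps'+\tau$.

Now (\ref{back}) and (\ref{lowhigh}) give $\eps'\lesssim\eps\eps'+\tau$. Since $\eps\leqslant\Theta^{-3b}$,\[
\eps'\leqslant\tfrac12\Theta^b(\eps\eps'+\tau)\leqslant\tfrac12\eps'+\tfrac12e^{-\delta K}.
\]
This proves the lemma.
\end{proof}

\subsubsection{Passing through the zones}
Fix $M\geqslant3b(a_1+1)$ with $2M/3>\max(b_0,k_0+1)$. This is legitimate because $b$ does not depend on $M$. Put $r_{\nu+1}=r_\nu/(100bH^2)$ and $r_*=r_J/2$. All inequalities below hold for small $t$.

Starting from $w^0$, apply Lemma \ref{step} in the zones $(a_\nu,a_{\nu+1})$, $\nu=0,\dots,J-1$, in turn, with
\[
r=r_\nu,\qquad\delta=\tfrac14,\qquad\kappa=\kappa_\nu:=\max(1,Hr_\nu t^{-a_\nu}),\qquad K=\frac{r_\nu t^{-a_{\nu+1}}}{4H}.
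\]
For $\nu=0$ we have $\kappa_0=1$, $\Theta\leqslant t^{-a_1-1}$ and $\eps\leqslant t^M$. So the lemma applies, and the correction is at most $t^{2M/3}$. After step $\nu$, the error at radius $r_\nu/2\geqslant r_{\nu+1}$ is at most
\[
\exp\Big(-\frac{r_\nu t^{-a_{\nu+1}}}{16H}\Big)\leqslant e^{-6b\kappa_{\nu+1}} .
\]
At the next step, $\Theta$ is at most $e^{\kappa_{\nu+1}}$ times a power of $1/t$. So the lemma applies again, and the correction is exponentially small.

In the last zone we apply the lemma infinitely often. Start from the radius $r_J$, keep $\kappa=\kappa_J$, and at step $l=0,1,2,\dots$ take
\[
\delta_l=2^{-l-3},\qquad K_l=4^l\kappa_J/t,\qquad\text{so that}\quad\Theta_l=4^l\kappa_Je^{\kappa_J}/t^2 .
\]
The radii stay above $r_J\prod_l(1-2\delta_l)\geqslant r_*$. The error after step $l$ is at most $\exp(-2^{l-3}\kappa_J/t)$. For small $t$, this is at most $\Theta_{l+1}^{-3b}$ for all $l$ simultaneously.

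The sum of all corrections, with their derivatives up to order $m$, is $O(t^{2M/3})$. Thus the hypothesis on $w-w^0$ holds at every step. The iterates converge for $|\cdot|_{r_*}$, uniformly in $t$, to an admissible map
\[
y_t=w^0+O(t^{2M/3})\qquad\text{with}\qquad C(y_t)=0 .
\]
It is continuous for $t>0$, and extends continuously by $y_0=\tilde u_0$. We wrote $F$ as a combination of derivatives of $C$ with listed coefficients, so $F(y_t)=0$ for $t>0$. The same holds at $t=0$ by continuity. Theorem \ref{real} is proved. \qed

\subsection{Proof of Lemma \ref{key}}\label{keyproof}

\subsubsection{The obstructions}
On a connected chart, the derivatives of the components of $f$ generate a countable integral domain over $\mathbb Q$. Let $\kk$ now denote its fraction field, and put $D=\kk[\partial]$. By Baire's theorem, we can choose as origin a point where no nonzero element of this domain vanishes. The elements of $\kk$ are then analytic at $0$, and evaluation embeds $\kk$ in $\RR$.

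The operator $L$ is an $s\times N$ matrix over $D$. Evaluation at $0$ identifies $\RR\otimes_\kk D^s$ with the space of functionals $h\mapsto(Sh)(0)$, where $S$ is a row of constant coefficient operators. The full dual of this space is $\Aa^s$, and $L$ is the transpose of $S\mapsto SL$. Consequently
\begin{equation}\label{dual}
L(\Aa^N)=\Ss^\perp,\qquad \Kk=\big(\RR\otimes_\kk(D^N/D^sL)\big)^*,
\end{equation}
where $\Ss=\RR\otimes_\kk\{S\in D^s: SL=0\}$.

Let $q$ be the rank of $\{S\in D^s:SL=0\}$. If $q=0$, then $\Ss=0$, and every $u_1\in\Kk$ satisfies (i) and (ii). The module $D^N/D^sL$ then has a free resolution of length $1<n$. It is nonzero, because the constants lie in $\Kk$. By fact (b) and (\ref{dual}), $\Kk$ has infinite dimension, so (iii) can be satisfied.

Assume from now on that $q\geqslant1$. Let $\Ss_k$ be the part of $\Ss$ of order at most $k$. The principal symbol $\sigma(\xi)$ of a nonzero $S\in\Ss$ is a symmetric bilinear form on covectors, depending polynomially on $\xi$. The top order part of $SL=0$ and the independence of the $\partial_if$ give the first identity below. The second follows by differentiating in the direction $\theta$:
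\begin{equation}\label{div}
\sigma(\xi)(\xi,\cdot)=0,\qquad (D_\theta\sigma)(\xi)(\xi,\theta)=-\sigma(\xi)(\theta,\theta).
\end{equation}
In particular $\Ss_0=0$. By fact (a), there are symbols $\sigma_1,\dots,\sigma_q$ that are independent for generic $\xi$. At every $\xi$ where they are independent, they span the values of all symbols of elements of $\Ss$.

The columns $P\in D^N$ with $LP=0$ form a right module of rank $N-s+q\geqslant q$. By fact (a), it contains $P_1,\dots,P_q$ whose principal symbols $\nu_1(\xi),\dots,\nu_q(\xi)\in\RR^N$ at $0$ are independent for generic $\xi$. Let $V_\xi$ be their span. Applying each $P_i$ to a suitable power of $\xi\cdot x$, we obtain, for each $\nu\in V_\xi$ and $k\geqslant1$, an element
\begin{equation}\label{wave}
z=\frac{(\xi\cdot x)^k}{k!}\,\nu+O(|x|^{k+1})\in\Kk .
\end{equation}

\subsubsection{The choice of a second jet}
Fix a real $\xi_0$ at which both families of symbols are independent. Independent quadratic forms remain independent on every open set. So there are $\theta_1,\dots,\theta_q$, as close to $\xi_0$ as we wish, for which the matrix $\big(\sigma_i(\xi_0)(\theta_a,\theta_a)\big)_{i,a}$ is invertible. As $\dim V_{\theta_a}=q$, we can choose successively orthonormal vectors $n_a\in V_{\theta_a}$. They are as close to $V_{\xi_0}$ as we wish, so we may assume that their orthogonal projections to $V_{\xi_0}$ are independent. For all $\xi$ near $\xi_0$, both $q\times q$ matrices
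\begin{equation}\label{matrices}
\big(\sigma_i(\xi)(\theta_a,\theta_a)\big)\qquad\text{and}\qquad\big(\langle n_a,\nu_i(\xi)\rangle\big)
\end{equation}
are then invertible. By (\ref{wave}), $\Kk$ contains an element of the form
\begin{equation}\label{jet}
u=\tfrac12\sum_a(\theta_a\cdot x)^2n_a+O(|x|^3).
\end{equation}

Let $\Kk_k$ consist of the elements of $\Kk$ that are $O(|x|^k)$. If $u$ satisfies (\ref{jet}) and $z\in\Kk_k$, with $k\geqslant1$, then $Q(u,z)=O(|x|^k)$. We therefore have a linear map
\begin{equation}\label{onto}
\Kk_k\longrightarrow(\Ss_k/\Ss_{k-1})^*,\qquad z\longmapsto Q(u,z).
\end{equation}
We claim that it is onto. Let $S\in\Ss$ have order $k$ and symbol $\sigma$. For $z$ as in (\ref{wave}), the part of degree $k$ of $Q(u,z)$ is
\[
\sum_a\langle n_a,\nu\rangle\,\frac{(\theta_a\cdot x)(\xi\cdot x)^{k-1}}{(k-1)!}\,(\theta_a\otimes\xi+\xi\otimes\theta_a).
\]
By (\ref{div}), the value of $S$ on $Q(u,z)$ is
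\[
2\sum_a\langle n_a,\nu\rangle\,(D_{\theta_a}\sigma)(\xi)(\xi,\theta_a)=-2\sum_a\langle n_a,\nu\rangle\,\sigma(\xi)(\theta_a,\theta_a).
\]
Suppose that this vanishes for all $\xi$ and all $\nu\in V_\xi$. The invertibility of the matrices (\ref{matrices}) gives $\sigma(\xi)=0$ near $\xi_0$, which is impossible. As $\Ss_k$ has finite dimension, the claim follows.

\subsubsection{The construction of $u_1$}
Since the $n_a$ are orthonormal,
\[
Q(u,u)=2\sum_a(\theta_a\cdot x)^2\,\theta_a\otimes\theta_a+O(|x|^3).
\]
By (\ref{div}), $\Ss_2$ annihilates this tensor. Suppose inductively that $\Ss_k$ annihilates $Q(u,u)$, where $k\geqslant2$. For $z\in\Kk_{k+1}$,
\[
Q(u+z,u+z)=Q(u,u)+2Q(u,z)+O(|x|^{2k}),\qquad 2k>k+1 .
\]
The surjectivity of (\ref{onto}) lets us choose $z$ so that $\Ss_{k+1}$ annihilates this tensor. The successive corrections converge as formal series to some $u_1\in\Kk$ of the form (\ref{jet}). It satisfies (i), by (\ref{dual}).

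Given $h\in\Aa^s$, the same surjectivity provides $z_k\in\Kk_k$, $k\geqslant1$, such that $\Ss_k$ annihilates $h-Q(u_1,z_1+\dots+z_k)$. With $z=\sum z_k$, we get $h-Q(u_1,z)\in L(\Aa^N)$. This is (ii).

Finally, if $u_1=Tf+c$, then $Q(u_1,z)=L(T^{\top}z)$ for all $z$. By (ii), $L$ would be onto, contrary to $q\geqslant1$. This proves (iii). \qed

\section{Bendings into free immersions}

The second osculating space of an immersion is the span of its derivatives of orders one and two. Its dimension is at most $\min(N,s+n)$, and it equals $s+n$ exactly when the immersion is free. The bending of Theorem \ref{main} can be chosen to make this dimension maximal for all $t>0$.

\begin{Prop}
In Theorem \ref{main}, one can require that the second osculating space of $f_t$ have dimension $\min(N,s+n)$ at every point of $U$, for all $t>0$. In particular, if $N\geqslant n(n+3)/2$, these $f_t$ are free.
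\end{Prop}

\begin{proof}
Take $u_1$ from Lemma \ref{key}. Among the formal solutions $\hat f=f+tu_1+O(t^2)$, choose one for which the span $V$ of the $\partial_i\hat f$ and $\partial_i\partial_j\hat f$ has the largest dimension $d$. The span is taken over the fraction field of $\RR[[x,t]]$.

Suppose that $d<\min(N,s+n)$. Then there is a nonzero $\nu\in\RR[[x,t]]^N$ orthogonal to $V$. There is also a nontrivial relation $P\hat f=0$, where
\[
P=\sum p^{ij}\partial_i\partial_j+\sum p^i\partial_i
\]
has coefficients in $\RR[[x,t]]$. The symmetric matrix $(p^{ij})$ is nonzero, since the $\partial_i\hat f$ are independent. The operator $\psi\mapsto\langle P(\psi\nu),\nu\rangle$ has the principal symbol $\langle\nu,\nu\rangle\sum p^{ij}\xi_i\xi_j$, which is nonzero because $\nu$ is real. So it does not vanish on some polynomial $\psi$. For $z=\psi\nu$ we obtain $Pz\notin V$ and
\[
Q(\hat f,z)_{ij}=\partial_j\langle\partial_i\hat f,z\rangle+\partial_i\langle\partial_j\hat f,z\rangle-2\langle\partial_i\partial_j\hat f,z\rangle=0 .
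\]

Thus $F(\hat f+t^kz)=O(t^{2k})$. For each $k\geqslant2$, (\ref{lift}) gives a formal solution $\hat f'=\hat f+t^kz+O(t^{2k-1})$. Choose $d$ derivatives of $\hat f$, of order one or two, that form a basis of $V$. The exterior product of $P\hat f'$ with the same derivatives of $\hat f'$ equals $t^k\Omega+O(t^{2k-1})$, where $\Omega\neq0$ does not depend on $k$. For large $k$ it is nonzero, which contradicts the maximality of $d$.

Hence some minor of size $\min(N,s+n)$, formed from first and second derivatives of $\hat f$, is nonzero. Let $k_1$ be its order in $t$. In the proof of Theorem \ref{main}, take $k_0=\max(1,k_1)$, and add to $\mathcal P$ the coefficients of $1,t,\dots,t^{k_1}$ in this minor. The same minor of $f_t$ is then $t^{k_1}(\phi(x)+O(t))$, where $\phi$ has no zero. After shrinking $U$ and $t_0$, it vanishes nowhere on $U$ for $0<t\leqslant t_0$.
\end{proof}

\end{document}
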